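# A Transport Approach to Synthetic Control: Oracle Accuracy for Every Covariance Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The synthetic control method (SCM) is often applied to panels with more units than periods, and with outcomes that vary far more than the prediction error one hopes to achieve. Existing guarantees for this regime restrict the dependence across units, usually through a factor model. We show that no such restriction is needed when the weights are non-negative and *balanced*, meaning that each unit serves as a donor as often as it is treated. With $N$ units and $T_0$ light-tailed, weakly dependent periods, a convex program attains the error of the best balanced weights, averaged over the choice of treated unit, up to a factor $1+O(\sqrt{\log N/T_0})$. This holds for every covariance matrix, and the rate is minimax among balanced estimators. If the benchmark may violate either non-negativity or balance, however slightly, no predictor stays within any finite factor of it until $T_0$ is of order $N$. The explanation is a structure theorem proved by optimal transport: as seen by balanced weights, every panel is locally a factor model with at most $4\log N$ factors. We also obtain sparse approximations, a guarantee for nonstationary data, and finite-sample confidence sets for the treatment effect.

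## 1 Introduction

To evaluate a policy adopted by one country or state, a researcher must predict what would have happened there without it. SCM (Abadie and Gardeazabal, 2003; Abadie, Diamond, and Hainmueller, 2010) makes this prediction with a convex combination of untreated units, fitted before the treatment. It is most useful when the combination tracks the treated unit much more closely than a typical donor does. The weights must then be learned precisely, often from fewer periods than there are donors.

Two kinds of theory address this problem. Convex aggregation and online learning need no model, but their errors are additive and scale with the size of the outcomes (Tsybakov, 2003; Lecué, 2013; Chen, 2023). They say little when the attainable error is small relative to that size. The second kind assumes a low-dimensional signal (Ferman, 2021; Arkhangelsky et al., 2021; Hirshberg, 2021). In this line, Liao, Shi, and Zheng (2025) propose SCM-relaxation and prove oracle prediction accuracy when the numbers of factors and latent groups grow slowly. They also point out that the consequences of many non-negativity constraints are poorly understood. How much structure does oracle accuracy actually require?

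This paper shows that, on average over the treated unit, it requires no cross-sectional structure, provided one linear constraint is added. We fit synthetic controls for all $N$ units together, as in a placebo study, and require each unit's expected weight as a donor to equal its probability of treatment. Bottmer, Imbens, Spiess, and Warnick (2024) introduced this constraint to remove bias under random assignment. Let $R(W)$ be the average root mean squared prediction error of a weight matrix $W$. Theorem 3 gives

$$
R(\hat W)\le\Big(1+C\sqrt{\tfrac{\log N}{T_0}}\Big)\min_{W\text{ balanced}}R(W)
$$

with high probability. There is no additive remainder. The constant depends on tails and serial dependence, but not on the covariance matrix.

Theorem 4 shows that no balanced estimator has a better rate. It also shows that slightly relaxing either constraint in the benchmark raises the required number of periods from order $\log N$ to at least order $N$. For the average treatment effect on the treated (ATT), Theorem 5 gives an unbiased estimator and a finite-sample confidence set whose size is governed by the oracle error.

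We make two technical contributions. First, Theorem 1 reverses the usual argument for SCM. Instead of assuming factors and deducing that good weights exist, it shows that good balanced weights force a local factor model with at most $4\log N$ factors. Second, Theorem 2 bounds over-fitting for *all* simplex weights by their own risk plus the Wasserstein distance between the distributions of the treated unit and its donors. For balanced weights this distance is zero. Both results follow from a transport map that sends a Gaussian measure to the $N$ units.

Several strands of work are close to ours. The large-sample analysis of Bottmer et al. (2024) holds $N$ fixed. Hur and Liang (2024) use related marginal constraints for matching. Zhang, Wang, and Zhang (2022) prove ratio optimality of SCM under an imperfect-fit condition that keeps the oracle error from being small. Kelner et al. (2020) avoid condition numbers in sparse Gaussian graphical models by restricting the precision matrix, which we leave unrestricted. Geometrically, Theorem 2 extends the lemma of Johnson and Lindenstrauss (1984) from pairwise distances to all balanced weight matrices, in the same order of dimension. Makarychev, Makarychev, and Razenshteyn (2019) prove a uniform extension for clustering costs. We know of no earlier multiplicative guarantee for synthetic control that holds for every covariance matrix with logarithmically many periods.

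The main guarantee is an average over the treated unit, and its benchmark is the best balanced weighting. Remark 3 states what the theory gives for one fixed unit. The paper is theoretical and reports no numerical work.

**Organization.** Section 2 defines the estimator. Section 3 gives the structure theorem, oracle inequalities, and lower bounds. Section 4 treats the ATT, and Section 5 concludes. The appendix contains the proofs.

## 2 Setup

Write $[N]=\{1,\dots,N\}$ with $N\ge2$. Let $\Delta_N$ be the simplex and $e_1,\dots,e_N$ the coordinate vectors. A *contrast* is a vector in $\mathbb R^N$ whose entries sum to zero. The letters $C$ and $c$ denote positive absolute constants that may change between appearances.

### 2.1 Model

Let $y_t=(y_{1t},\dots,y_{Nt})'$ be the untreated potential outcomes. All are observed for $t\le T_0$, after which one unit is treated for $T_1$ periods. The vector $\pi\in\Delta_N$ gives the probability, or the importance, attached to each candidate for treatment. The leading case is uniform $\pi$.

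Let $\hat\Sigma=T_0^{-1}\sum_{t\le T_0}y_ty_t'$ and $\Sigma=\mathbb E\hat\Sigma$. The matrix $\Sigma$ is finite and otherwise arbitrary. For a contrast $v$, define

$$
r(v)=(v'\Sigma v)^{1/2},\qquad \hat r(v)=(v'\hat\Sigma v)^{1/2}.
$$

Let $\mathcal W$ be the set of non-negative $N\times N$ matrices with zero diagonal and unit row sums. Row $i$ of $W\in\mathcal W$ is the synthetic control for unit $i$. Put

$$
v_i(W)=\sum_jW_{ij}(e_j-e_i),\qquad r_i(W)=r(v_i(W)),\qquad R(W)=\sum_i\pi_i\,r_i(W).
$$

For centered Gaussian outcomes, $R(W)$ is a constant multiple of the mean absolute prediction error when the treated unit is drawn from $\pi$. Hats denote the same quantities computed from $\hat\Sigma$.

The *balanced* weights and the oracle risk are

$$
\mathcal B=\{W\in\mathcal W:\pi'W=\pi'\},\qquad R^*=\min_{W\in\mathcal B}R(W).
$$

Statements about $\mathcal B$ presume that it is nonempty. Balance holds exactly when $\sum_i\pi_i\{y_i-(Wy)_i\}=0$ for every $y$, that is, when the prediction is unbiased under random assignment. For uniform $\pi$, the class $\mathcal B$ consists of all doubly stochastic matrices with zero diagonal. It includes equal weights, matched pairs, and leave-one-out averages within any grouping.

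To cover unbalanced weights, let $d_{ij}=r(e_i-e_j)$ and define the *imbalance*

$$
D(W)=\max\Big\{\sum_i\pi_i\Big(\sum_jW_{ij}f_j-f_i\Big):\ |f_i-f_j|\le d_{ij}\ \text{ for all }i,j\Big\}. \tag{1}
$$

This is the Wasserstein distance between $\pi'W$ and $\pi'$. It vanishes on $\mathcal B$ and never exceeds the average distance to the donors, $\sum_{i,j}\pi_iW_{ij}d_{ij}$.

### 2.2 Balanced SCM-relaxation

Following Liao, Shi, and Zheng (2025), we choose the most diversified weights among those that fit well. We use a different constraint. For a convex function $g$, such as $x^2$ or $x\log x$, and a tolerance $\eta\ge0$, solve

$$
\min_{W\in\mathcal B}\ \sum_{i\ne j}g(W_{ij})\quad\text{s.t.}\quad \hat R(W)\le(1+\eta)\min_{V\in\mathcal B}\hat R(V). \tag{2}
$$

This is a convex program. The choice $\eta=0$ is allowed and needs no tuning. We also consider a penalized version, which replaces $\mathcal B$ by $\mathcal W$ and the constraint by

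$$
\hat R(W)+\nu\hat D(W)\le(1+\eta)\min_{V\in\mathcal W}\{\hat R(V)+\nu\hat D(V)\}. \tag{3}
$$

Our bounds hold at every feasible point, so they need no conditions on $g$.

## 3 Finite-sample Theory

### 3.1 Conditions

The sampling condition concerns one fixed contrast at a time.

**Assumption 1 (Concentration).** There is an effective sample size $n>0$ such that, for every contrast $v$ and every $u>0$,

$$
\mathbb P\big(|\hat r(v)-r(v)|>u\,r(v)\big)\le2e^{-nu^2}.
$$

**Example 1.** Suppose the periods are i.i.d. and each $v'y_t$ has sub-Gaussian norm at most $L\,r(v)$. Then $n=cT_0/L^4$ is valid (Vershynin, 2018, Theorem 3.1.1).

**Example 2.** Suppose the panel is centered Gaussian and, for each contrast, the covariance matrix of $(v'y_t)_{t\le T_0}$ has eigenvalues at most $\kappa\,r(v)^2$. Then $n=cT_0/\kappa$ is valid (Vershynin, 2018, Theorem 6.3.2). Different units may have different serial correlation.

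Common time effects cancel from contrasts and may be added in both examples. For heavier tails or other forms of dependence, the following condition suffices at a slower rate.

**Assumption 2 (Alternative to Assumption 1).** For given $\phi>0$ and $\delta\in(0,1)$, every contrast $v$ satisfies

$$
\mathbb P\big(|\hat r(v)^2-r(v)^2|>\phi\,r(v)^2\big)\le\delta/(4N^3).
$$

For instance, suppose the periods are i.i.d. and $\mathbb E|v'y_t|^{2q}\le\{L\,r(v)\}^{2q}$ for some $q\ge2$. The Marcinkiewicz–Zygmund and Markov inequalities give $\phi=C_qL^2(N^3/\delta)^{1/q}/\sqrt{T_0}$.

### 3.2 Local Factor Structure

Our first result needs neither assumption.

**Theorem 1 (Every panel is locally a factor model).** *For each unit $i$ there are at most $4\log N$ contrasts, with values $f_{it}$ at $y_t$, and loadings $\lambda_{ij}$, all depending only on $\Sigma$, with the following property. Write*

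$$
y_{jt}-y_{it}=\lambda_{ij}'f_{it}+u_{ijt},\qquad \sigma_{ij}^2=T_0^{-1}\sum_{t\le T_0}\mathbb E\,u_{ijt}^2 .
$$

*Then, for all $\pi\in\Delta_N$ and all $W\in\mathcal W$,*

$$
\sum_{i,j}\pi_iW_{ij}\,\sigma_{ij}\le\sqrt{8\log N}\,\{R(W)+D(W)\}. \tag{4}
$$

The left side of (4) measures the donors' residuals one at a time, before any cancellation from averaging. Accurate balanced weights may use donors that are arbitrarily far from the unit they predict. Inequality (4) says that, on average, such donors can be far away in only $4\log N$ directions. These directions may differ across units, so the panel as a whole need not have low rank.

The proof assigns each unit a price $p_i$. The prices are chosen so that, in a Gaussian panel with covariance $\Sigma$, every unit has the largest value of $y_i-p_i$ with probability at least $1/N$. A convex event of that probability can be narrow in only $O(\log N)$ directions. In the other directions, distances to donors are bounded by price differences plus a linear term. Under balanced weights the price differences cancel, and the linear terms add up to prediction errors.

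### 3.3 Oracle Inequalities

**Theorem 2 (Uniform validity of pre-treatment fit).** *Let $\delta\in(0,1)$. With probability at least $1-\delta$,*

$$
\sum_i\pi_i\,|\hat r_i(W)-r_i(W)|\le\epsilon\,\{R(W)+D(W)\}\quad\text{for all }\pi\in\Delta_N,\ W\in\mathcal W, \tag{5}
$$

*where*

*(i) $\epsilon=C\sqrt{\log(N/\delta)/n}$ under Assumption 1;*

*(ii) $\epsilon=5\sqrt{\phi\log N}$ under Assumption 2.*

Although $\mathcal B$ has on the order of $N^2$ free parameters, no search over it can distort the average fit by more than a factor $1\pm\epsilon$.

**Theorem 3 (Oracle risk).** *Suppose (5) holds with $\epsilon\le1/4$.*

*(i) Every $\hat W$ feasible in (2) satisfies*

$$
R(\hat W)\le(1+\eta)(1+3\epsilon)\,R^*.
$$

*(ii) If $\nu\ge2\epsilon$, every $\hat W\in\mathcal W$ that obeys (3) satisfies*

$$
R(\hat W)\le(1+\eta)\min_{W\in\mathcal W}\{(1+3\epsilon)R(W)+3\nu D(W)\}.
$$

Under Assumption 1, therefore, $R(\hat W)\le\{1+o_p(1)\}R^*$ uniformly in $\Sigma$ whenever $\log N/n\to0$ and $\eta\to0$.

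**Remark 1 (Post-treatment errors).** Suppose the post-treatment second-moment matrix also has mean $\Sigma$ and satisfies Assumption 1, with an effective sample size growing faster than $\log N$. Apply Theorem 2 to that matrix. The realized post-treatment version of $R(\hat W)$ is then within a factor $1+o_p(1)$ of the best balanced weights chosen in hindsight. The two samples need not be independent.

**Remark 2 (Latent groups).** Let $\pi$ be uniform. Suppose the $N$ units fall into $K$ groups of size at least two, with equal factor loadings within groups. Let the idiosyncratic errors have variance $\sigma^2$ and be uncorrelated with each other and with the factors. Every $W$ then has $R(W)\ge\sigma$, and within-group averaging has risk at most $\sigma(1+K/N)$. Hence

$$
\sigma\le R(\hat W)\le(1+\eta)(1+3\epsilon)(1+K/N)\,\sigma .
$$

The number and strength of the factors do not enter. Both the number of factors and $K$ may exceed $T_0$.

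**Remark 3 (One fixed treated unit).** If $\pi=e_i$, then $D(W)=\sum_jW_{ij}d_{ij}$. Program (3) becomes a square-root version of the penalized estimator of Abadie and L'Hour (2021), and part (ii) is an additive bound of the familiar kind. The improvement for other $\pi$ comes from averaging over units before taking the maximum in (1).

There is also a case in which the improvement holds unit by unit. Suppose $\Sigma$ is invariant under a transitive group of permutations, which need not be known. Lemma A.1 then shows that $D$ can be deleted from (4) and (5). The original SCM is therefore within a factor $1+3\epsilon$ of the best simplex weights for each fixed unit.

**Remark 4 (Least squares).** Bottmer et al. (2024) minimize the sample version of $R_2(W)=\{\sum_i\pi_ir_i(W)^2\}^{1/2}$ over $\mathcal B$. Let $\tilde W$ and $W_2$ be the sample and population minimizers. Under Assumption 1, with probability at least $1-2\delta$,

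$$
(1-\epsilon)R(\tilde W)\le\hat R(\tilde W)\le\hat R_2(\tilde W)\le\hat R_2(W_2)\le(1+\epsilon)R_2(W_2).
$$

The last step is a union bound over the rows of $W_2$. Thus their estimator also has a guarantee for every $\Sigma$. We do not claim a ratio bound for $R_2$ itself.

### 3.4 Dense and Sparse Weights

Liao, Shi, and Zheng (2025) favor dense weights because they diversify risk. The next result limits the possible gain in every panel.

**Corollary 1 (Sparsification).** *For every $\Sigma$, $W\in\mathcal B$, and $\epsilon\in(0,1]$, some $V\in\mathcal B$ with at most $CN\epsilon^{-2}\log N$ nonzero entries satisfies $R(V)\le(1+\epsilon)R(W)$.*

Since this statement is deterministic, it also applies to trending data. We adopt the random treatment date of Chen (2023).

**Corollary 2 (Arbitrary data).** *Let $y_1,\dots,y_T\in[-1,1]^N$ be any sequence. Compute $R^*$ from $\Sigma=T^{-1}\sum_ty_ty_t'$ and uniform $\pi$. Draw the treated unit and date $(i,t)$ uniformly from $[N]\times[T]$. Let $h,\epsilon\in(0,1]$ and suppose*

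$$
T\ge C\epsilon^{-4}\log N\,\log\{N/(\epsilon h)\}.
$$

*Then a randomized rule, using only data before $t$, selects simplex weights $\hat w$ on the donors such that*

$$
\mathbb E\min\{|y_{it}-\hat w'y_t|,\,h\}\le(1+\epsilon)R^*+\epsilon h .
$$

The target precision $h$ enters the sample size only through its logarithm. Additive regret bounds need $T$ to grow as a power of $1/h$. Unlike (2), the rule in Corollary 2 is not claimed to be computationally efficient.

### 3.5 Lower Bounds

**Theorem 4 (Optimality).** *Let $\pi$ be uniform and let the periods be i.i.d. $\mathcal N(0,\Sigma)$.*

*(i) Let $N\ge65$, $m=\lfloor(N-1)/4\rfloor$, $x=\log m/(4T_0)$, and $\omega=\max\{x,\sqrt x\}$. For every estimator $\hat W$ with values in $\mathcal B$, there is a $\Sigma$ with $R^*>0$ and*

$$
\mathbb E R(\hat W)\ge\tfrac12(1+e^{\omega})R^*\ge\Big(1+\tfrac14\sqrt{\tfrac{\log m}{T_0}}\Big)R^* .
$$

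*(ii) Let $N\ge4T_0+6$ and $\gamma\in(0,1)$. Enlarge $\mathcal B$ to a class $\mathcal B'$ in either of two ways:*

- *(a) allow column sums in $[1-\gamma,1+\gamma]$;*
- *(b) allow negative entries of total size at most $\gamma$ in each row.*

*Let $\hat y_i$ be any function of the pre-treatment data and the other units' outcomes at $T_0+1$. Then*

$$
\sup_{\Sigma\text{ nonsingular}}\ \frac{N^{-1}\sum_i\mathbb E|\hat y_i-y_{i,T_0+1}|}{\min_{W\in\mathcal B'}R(W)}=\infty .
$$

Part (i) and Theorem 3 show that a balanced estimator can be uniformly oracle-efficient if and only if $T_0/\log N\to\infty$. Part (ii) identifies the role of the two constraints. Together they make the benchmark learnable from logarithmically many periods, and neither does so alone.

## 4 Inference on ATT

Let the treated unit $i_0$ be uniform on $[N]$ and independent of the untreated outcomes. Let $\hat W\in\mathcal B$ be computed from pre-treatment data without using $i_0$. Write $\bar y$ for the post-treatment average of $y_t$ and $\tau$ for the ATT. The observed average is $\bar y^{\mathrm{obs}}=\bar y+\tau e_{i_0}$.

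For a hypothesized effect $b$, the placebo gaps are

$$
G_i(b)=-v_i(\hat W)'(\bar y^{\mathrm{obs}}-b\,e_{i_0}).
$$

Set $\hat\tau=G_{i_0}(0)$. Inverting a placebo test in the manner of Abadie, Diamond, and Hainmueller (2010) gives

$$
\mathcal C=\big\{b:\ \#\{i:|G_i(b)|\ge|G_{i_0}(b)|\}>\alpha N\big\}.
$$

**Assumption 3.** There is $n_1>0$ such that $\mathbb E[(v'\bar y)^2\mid\hat W]\le r(v)^2/n_1$ for all contrasts $v$.

This holds with $n_1=T_1$ for centered i.i.d. periods. In an i.i.d. Gaussian panel, arbitrary unit fixed effects can also be allowed. Use the sample covariance as $\hat\Sigma$ and subtract the pre-treatment means from $\bar y^{\mathrm{obs}}$. The assumption then holds with $1/n_1=1/T_0+1/T_1$.

**Theorem 5 (ATT).** *(i) Conditional on the untreated outcomes, $\mathbb E(\hat\tau-\tau)=0$ and $\mathbb P(\tau\in\mathcal C)\ge1-\alpha$.*

*(ii) If Assumption 3 holds and $\alpha N\ge4$, then*

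$$
\mathbb E\big[|\hat\tau-\tau|\,\big|\,\hat W\big]\le\frac{R(\hat W)}{\sqrt{n_1}},\qquad
\mathbb E\big[\operatorname{diam}\mathcal C\,\big|\,\hat W\big]\le\frac{4R(\hat W)}{\alpha\sqrt{n_1}} .
$$

Part (i) is the unbiasedness property of Bottmer et al. (2024), together with the standard validity of a randomization test. The new conclusion is precision. By Theorem 3, with high probability both bounds in part (ii) are of order $R^*/\sqrt{n_1}$ for fixed $\alpha$, whatever $\Sigma$ is.

## 5 Conclusion

Non-negativity and balance together provide the dimension reduction that synthetic control theory usually obtains from a factor model. They yield oracle accuracy from logarithmically many periods for every covariance matrix, and a local factor structure follows as a consequence.

Two questions remain open. One is whether Corollary 2 can be attained in polynomial time. The other is whether the lower bound in Theorem 4(i) extends to unbalanced predictors measured against the balanced oracle.

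## References

Abadie, A., A. Diamond, and J. Hainmueller (2010). Synthetic control methods for comparative case studies. *Journal of the American Statistical Association* 105, 493–505.

Abadie, A. and J. Gardeazabal (2003). The economic costs of conflict. *American Economic Review* 93, 113–132.

Abadie, A. and J. L'Hour (2021). A penalized synthetic control estimator for disaggregated data. *Journal of the American Statistical Association* 116, 1817–1834.

Arkhangelsky, D., S. Athey, D. Hirshberg, G. Imbens, and S. Wager (2021). Synthetic difference-in-differences. *American Economic Review* 111, 4088–4118.

Aurenhammer, F., F. Hoffmann, and B. Aronov (1998). Minkowski-type theorems and least-squares clustering. *Algorithmica* 20, 61–76.

Berry, S. (1994). Estimating discrete-choice models of product differentiation. *RAND Journal of Economics* 25, 242–262.

Bottmer, L., G. Imbens, J. Spiess, and M. Warnick (2024). A design-based perspective on synthetic control methods. *Journal of Business & Economic Statistics* 42, 762–773.

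Boucheron, S., G. Lugosi, and P. Massart (2013). *Concentration Inequalities*. Oxford University Press.

Cesa-Bianchi, N. and G. Lugosi (2006). *Prediction, Learning, and Games*. Cambridge University Press.

Chen, J. (2023). Synthetic control as online linear regression. *Econometrica* 91, 465–491.

Dirksen, S. (2016). Dimensionality reduction with subgaussian matrices: A unified theory. *Foundations of Computational Mathematics* 16, 1367–1396.

Ferman, B. (2021). On the properties of the synthetic control estimator with many periods and many controls. *Journal of the American Statistical Association* 116, 1764–1772.

Hirshberg, D. (2021). Least squares with error in variables. arXiv:2104.08931.

Hur, Y. and T. Liang (2024). A convexified matching approach to imputation and individualized inference. arXiv:2407.05372.

Johnson, W. and J. Lindenstrauss (1984). Extensions of Lipschitz mappings into a Hilbert space. *Contemporary Mathematics* 26, 189–206.

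Karlin, S., F. Proschan, and R. Barlow (1961). Moment inequalities of Pólya frequency functions. *Pacific Journal of Mathematics* 11, 1023–1033.

Kelner, J., F. Koehler, R. Meka, and A. Moitra (2020). Learning some popular Gaussian graphical models without condition number bounds. *NeurIPS*.

Lecué, G. (2013). Empirical risk minimization is optimal for the convex aggregation problem. *Bernoulli* 19, 2153–2166.

Liao, C., Z. Shi, and Y. Zheng (2025). A relaxation approach to synthetic control. arXiv:2508.01793.

Liaw, C., A. Mehrabian, Y. Plan, and R. Vershynin (2017). A simple tool for bounding the deviation of random matrices on geometric sets. In *Geometric Aspects of Functional Analysis*. Springer.

Makarychev, K., Y. Makarychev, and I. Razenshteyn (2019). Performance of Johnson–Lindenstrauss transform for $k$-means and $k$-medians clustering. *STOC*.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum* 34, 335–343.

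Rockafellar, R. T. (1966). Characterization of the subdifferentials of convex functions. *Pacific Journal of Mathematics* 17, 497–510.

Serre, D. (2018). Divergence-free positive symmetric tensors and fluid dynamics. *Annales de l'Institut Henri Poincaré C* 35, 1209–1234.

Tsybakov, A. (2003). Optimal rates of aggregation. *COLT*.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Zhang, X., W. Wang, and X. Zhang (2022). Asymptotic properties of the synthetic control method. arXiv:2211.12095.

## Appendix A: Proof of Main Results

**Additional notation.** Let $\mathbb H$ be the space of contrasts modulo those with $r(v)=0$. Give it the inner product $\langle u,v\rangle=u'\Sigma v$, so that $\|v\|=r(v)$. Since $\mathbb E\hat\Sigma=\Sigma$, almost surely $\hat\Sigma$ annihilates all null contrasts, and $\hat r$ is well defined on $\mathbb H$. We may assume $\mathbb H\ne\{0\}$.

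Let $x_j\in\mathbb H$ be the class of $e_j-e_1$. Then $d_{ij}=\|x_i-x_j\|$ and $v_i(W)=\sum_jW_{ij}(x_j-x_i)$. Let $z$ be a standard Gaussian vector in $\mathbb H$, and put $\ell=\sqrt{2\log N}$. The vector $z$ is a device of the proof and is unrelated to the distribution of the data.

We use four published facts.

- **(F1)** If $f$ is 1-Lipschitz, then $\mathbb Ee^{u\{f(z)-\mathbb Ef(z)\}}\le e^{u^2/2}$ for all real $u$ (Boucheron, Lugosi, and Massart, 2013, Theorem 5.5).

- **(F2)** Suppose a continuous process $X$ on a bounded set $S\subset\mathbb H$ has increments $X(a)-X(b)$ of sub-Gaussian norm at most $K\|a-b\|$. Then, with probability at least $1-2e^{-u^2}$,
$$\sup_{a,b\in S}|X(a)-X(b)|\le CK\Big\{\mathbb E\sup_{a\in S}\langle z,a\rangle+u\operatorname{diam}S\Big\}.$$
This is generic chaining combined with Talagrand's majorizing measure theorem (Vershynin, 2018, Theorems 8.5.5 and 8.6.1).

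- **(F3)** Affine images of log-concave laws are log-concave (Prékopa, 1973). A non-negative log-concave variable $Z$ satisfies $\operatorname{Var}Z\le(\mathbb EZ)^2$ (Karlin, Proschan, and Barlow, 1961).

- **(F4)** Consider exponential weights with prior $\mu$, learning rate $\beta$, and losses in $[0,1]$. Its expected regret to expert $w$ over $T$ rounds is at most $\beta^{-1}\log\{1/\mu(w)\}+\beta T/8$ (Cesa-Bianchi and Lugosi, 2006, Chapter 2).

### A.1 Technical Lemmas

Lemma A.1 is the central step. Its cells are the semi-discrete transport cells of Aurenhammer, Hoffmann, and Aronov (1998), and finding the prices is also the share inversion of Berry (1994). The cancellation under balance is a form of cyclical monotonicity (Rockafellar, 1966). The idea of testing a conservation law against a transport map was suggested by Serre (2018).

**Lemma A.1.** *There are prices $p_1,\dots,p_N$ such that each convex cell*

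$$
A_i=\{a\in\mathbb H:\langle a,x_j-x_i\rangle\le p_j-p_i\ \text{ for all }j\}
$$

*has $\mathbb P(z\in A_i)\ge1/N$. Put $b_i=\mathbb E[z\mid z\in A_i]$ and $s_{ij}=p_j-p_i-\langle b_i,x_j-x_i\rangle$. Then:*

*(i) $|\mathbb E[f(z)\mid z\in A_i]-\mathbb Ef(z)|\le\ell$ for every 1-Lipschitz $f$. In particular, $\|b_i\|\le\ell$.*

*(ii) $s_{ij}\ge0$, and for all $\pi\in\Delta_N$ and $W\in\mathcal W$,*

$$
\sum_{i,j}\pi_iW_{ij}s_{ij}\le\ell\,\{R(W)+D(W)\}. \tag{A.1}
$$

*If $\Sigma$ is invariant under a transitive permutation group, one may take $p=0$ and delete $D(W)$.*

*Proof.* Merge coinciding points, which will receive the same price, and let $N'\le N$ be the number that remain. Define

$$
F(p)=\mathbb E\max_j\{\langle z,x_j\rangle-p_j\}+\frac1{N'}\sum_jp_j .
$$

Adding a constant to all prices leaves $F$ unchanged. On the hyperplane $\sum_jp_j=0$, we have $F(p)\ge\max_j(-p_j)$, which tends to infinity with $\|p\|$. Thus $F$ has a global minimizer. The points are distinct, so the maximizing index is almost surely unique. Hence $F$ is differentiable, with $\partial_iF=1/N'-\mathbb P(z\in A_i)$. At the minimizer every cell has probability $1/N'\ge1/N$.

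(i) Jensen's inequality and (F1) give

$$
u\{\mathbb E[f\mid A_i]-\mathbb Ef\}\le\log\mathbb E\big[e^{u(f-\mathbb Ef)}\mid A_i\big]\le\log N+u^2/2 .
$$

Take $u=\pm\ell$. Linear $f$ gives the bound on $b_i$.

(ii) The number $s_{ij}$ is the conditional mean of $p_j-p_i-\langle z,x_j-x_i\rangle$, which is non-negative on $A_i$. Therefore $s_{ij}\ge0$, and

$$
p_i-p_j\le\langle b_i,x_i-x_j\rangle\le\ell\,d_{ij}.
$$

Thus $p/\ell$ is feasible in (1). Since the rows of $W$ sum to one,

$$
\sum_{i,j}\pi_iW_{ij}s_{ij}
=\sum_i\pi_i\Big(\sum_jW_{ij}p_j-p_i\Big)-\sum_i\pi_i\langle b_i,v_i(W)\rangle
\le\ell D(W)+\ell R(W).
$$

Under transitive invariance, the cells for $p=0$ cover $\mathbb H$ and are images of one another under orthogonal maps. Each therefore has probability at least $1/N$, and the price term above vanishes. ∎

The next lemma is a version of the increment bound of Liaw et al. (2017). As in Dirksen (2016), it uses only concentration for fixed vectors.

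**Lemma A.2.** *Let $X(v)=\hat r(v)-\|v\|$. Under Assumption 1, $X(a)-X(b)$ has sub-Gaussian norm at most $C\|a-b\|/\sqrt n$ for all $a,b\in\mathbb H$.*

*Proof.* Work in a two-dimensional subspace containing $a$ and $b$. If $\mathbb H$ is a line, the same proof applies with one test vector. On this subspace, $\hat r(v)=\|Mv\|$ for a symmetric positive semidefinite matrix $M$.

Take an orthonormal basis $o_1,o_2$. Let $\zeta$ be the largest value of $|X|$ at $o_1$, $o_2$, and $(o_1+o_2)/\sqrt2$. Assumption 1 gives $\mathbb P(\zeta>u)\le6e^{-nu^2}$.

Put $Q=M^2-I$ and $\beta=\zeta(2+\zeta)$. At the three test vectors $|v'Qv|\le\beta$. Hence $|Q_{11}|,|Q_{22}|\le\beta$ and $|Q_{12}|\le2\beta$, so $\|Q\|\le3\beta$. Each eigenvalue $\mu\ge0$ of $M$ satisfies

$$
|\mu-1|\le\min\{|\mu^2-1|,\ |\mu^2-1|^{1/2}\}.
$$

Using the first bound when $\zeta\le1$ and the second when $\zeta>1$ gives $\theta:=\|M-I\|\le9\zeta$.

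We claim that $X$ is $3\theta$-Lipschitz on the subspace. If $M$ is singular, then $\theta\ge1$, and the Lipschitz constant is at most $\|M\|+1\le3\theta$. Otherwise, for $v\ne0$,

$$
\nabla X(v)=(M-I)\frac{Mv}{\|Mv\|}+\Big(\frac{Mv}{\|Mv\|}-\frac v{\|v\|}\Big).
$$

The first term has norm at most $\theta$. The second has norm at most $2\|Mv-v\|/\|v\|\le2\theta$. The claim follows by continuity at zero.

Thus $|X(a)-X(b)|\le27\zeta\|a-b\|$, and the tail bound for $\zeta$ completes the proof. ∎

### A.2 Proof of Theorem 1

Let $\Gamma_i$ be the covariance of $z$ conditional on $A_i$, with eigenvalues $\mu_k>0$. The Kullback–Leibler divergence of this conditional law from the standard Gaussian is $-\log\mathbb P(z\in A_i)\le\log N$. A Gaussian maximizes entropy for a given covariance, so

$$
\tfrac12\sum_k(\mu_k-1-\log\mu_k)\le\log N .
$$

Every term $\mu_k-1-\log\mu_k$ is non-negative, and it exceeds $1/2$ when $\mu_k\le1/4$. Hence the span $E_i$ of the eigenvectors with $\mu_k\le1/4$ has dimension at most $4\log N$.

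Choose contrasts representing an orthonormal basis of $E_i$, and let $f_{it}$ be their values at $y_t$. Let $\lambda_{ij}$ be the coordinates of the projection of $x_j-x_i$ on $E_i$. Denote the orthogonal remainder by $u_{ij}\in\mathbb H$, so that $\sigma_{ij}=\|u_{ij}\|$.

Conditional on the convex set $A_i$, the variable $p_j-p_i-\langle z,x_j-x_i\rangle$ is non-negative and log-concave, with mean $s_{ij}$. By (F3),

$$
\tfrac14\sigma_{ij}^2\le\langle x_j-x_i,\Gamma_i(x_j-x_i)\rangle\le s_{ij}^2 .
$$

Thus $\sigma_{ij}\le2s_{ij}$, and (A.1) gives (4). ∎

### A.3 Proof of Theorem 2

**Part (i).** Define the deterministic sets

$$
S_i=\Big\{v=\sum_ja_j(x_j-x_i):\ a_j\ge0,\ \ \|v\|+\ell^{-1}\sum_ja_js_{ij}\le1\Big\}.
$$

Each contains zero and lies in the unit ball. Hence $f_i(z)=\sup_{v\in S_i}\langle z,v\rangle$ is 1-Lipschitz. For $z\in A_i$ and $v\in S_i$,

$$
\langle z,v\rangle\le\sum_ja_j(p_j-p_i)=\sum_ja_js_{ij}+\langle b_i,v\rangle\le\ell .
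$$

So $f_i\le\ell$ on $A_i$, and Lemma A.1(i) gives $\mathbb Ef_i(z)\le2\ell$.

Apply (F2) and Lemma A.2 to each $S_i$ with $u^2=\log(2N/\delta)$. Since $X(0)=0$, a union bound gives, with probability at least $1-\delta$,

$$
\max_i\sup_{v\in S_i}|X(v)|\le\epsilon_0:=C\sqrt{\log(N/\delta)/n}.
$$

This event does not involve $\pi$ or $W$. On it, fix both and put

$$
\rho_i=r_i(W)+\ell^{-1}\sum_jW_{ij}s_{ij}.
$$

If $\rho_i=0$, then $v_i(W)=0$ in $\mathbb H$. Otherwise $v_i(W)/\rho_i\in S_i$. In both cases, homogeneity gives $|X(v_i(W))|\le\epsilon_0\rho_i$. By (A.1), $\sum_i\pi_i\rho_i\le2R(W)+D(W)$. Thus (5) holds with $\epsilon=2\epsilon_0$.

**Part (ii).** Let $\mathcal A_i$ consist of an orthonormal basis of $E_i$ and the nonzero vectors $u_{ij}$, normalized to unit length. It has at most $2N$ elements. Up to sign, there are at most $4N^3$ vectors $a\pm b$ with $a,b\in\mathcal A_i$ for some $i$.

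With probability at least $1-\delta$, all these vectors satisfy $|\hat r^2-r^2|\le\phi r^2$. Polarization then gives

$$
|a'(\hat\Sigma-\Sigma)b|\le\tfrac\phi4\big(\|a+b\|^2+\|a-b\|^2\big)=\phi\qquad(a,b\in\mathcal A_i).
$$

The vector $v_i(W)$ is the sum of its projection on $E_i$ and $\sum_jW_{ij}u_{ij}$. It is therefore a linear combination of $\mathcal A_i$ whose absolute coefficients sum to at most

$$
L_i=\sqrt{4\log N}\,r_i(W)+\sum_jW_{ij}\sigma_{ij}.
$$

It follows that $|\hat r_i-r_i|\le|\hat r_i^2-r_i^2|^{1/2}\le\sqrt\phi\,L_i$. Average over $i$, apply (4), and use $2+\sqrt8<5$. ∎

### A.4 Proof of Theorem 3

**Part (i).** On $\mathcal B$, inequality (5) gives $(1-\epsilon)R\le\hat R\le(1+\epsilon)R$. Hence

$$
(1-\epsilon)R(\hat W)\le\hat R(\hat W)\le(1+\eta)(1+\epsilon)R^* .
$$

Finally, $(1+\epsilon)/(1-\epsilon)\le1+3\epsilon$ for $\epsilon\le1/4$.

**Part (ii).** Apply (5) with $\pi=e_i$ and $W_{ij}=1$. This gives $|\hat d_{ij}-d_{ij}|\le2\epsilon d_{ij}$. Rescaling $f$ in (1) then gives $|\hat D-D|\le2\epsilon D$. Since $\nu\ge2\epsilon$ and $\epsilon\le1/4$, on all of $\mathcal W$ we have

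$$
\hat R+\nu\hat D\ge(1-\epsilon)R+\{\nu(1-2\epsilon)-\epsilon\}D\ge(1-\epsilon)R
$$

and

$$
\hat R+\nu\hat D\le(1+\epsilon)R+\{\nu(1+2\epsilon)+\epsilon\}D\le(1+\epsilon)R+2\nu D .
$$

Insert these bounds into (3) and divide by $1-\epsilon$. ∎

### A.5 Proofs of Corollaries 1 and 2

**Corollary 1.** Draw $k=\lceil C\epsilon^{-2}\log N\rceil$ independent vectors $z_1,\dots,z_k$ from $\mathcal N(0,\Sigma)$ and treat them as a sample. By Example 1 and Theorem 2, some realization satisfies (5) with $\epsilon/4$ in place of $\epsilon$. Fix it.

The set $\{V\in\mathcal B:Vz_s=Wz_s\text{ for }s\le k\}$ is a nonempty polytope. In the off-diagonal entries, it is defined by non-negativity and at most $N(k+2)$ linear equations. Any vertex $V$ therefore has at most $N(k+2)$ nonzero entries. Since $\hat R(V)=\hat R(W)$,

$$
R(V)\le\frac{1+\epsilon/4}{1-\epsilon/4}\,R(W)\le(1+\epsilon)R(W).\qquad∎
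$$

**Corollary 2.** Let $M=\lceil2N/(\epsilon h)\rceil$. For unit $i$, take as experts all simplex vectors on its donors with entries in $M^{-1}\mathbb Z$. At most $(NM)^k$ of them have $k$ nonzero entries. There is thus a prior giving each such vector mass at least $(2NM)^{-k}$. Run exponential weights with rate $2\epsilon$ and loss $\min\{|y_{it}-w'y_t|/h,1\}$. This rule uses only past data.

For the analysis, apply Corollary 1 to an oracle matrix. The resulting $V$ has $R(V)\le(1+\epsilon)R^*$, and its rows have support sizes $k_i$ averaging at most $C\epsilon^{-2}\log N$. Round row $i$ to an expert without enlarging its support, moving each entry by at most $1/M$. Every prediction changes by at most $N/M\le\epsilon h/2$.

A mean absolute error is at most the corresponding root mean square. By (F4), the expected clipped error of unit $i$, averaged over dates, is therefore at most

$$
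r_i(V)+\frac{\epsilon h}2+h\Big\{\frac{k_i\log(2NM)}{2\epsilon T}+\frac\epsilon4\Big\}.
$$

Average over $i$. The condition on $T$ makes the first term in braces at most $\epsilon/4$ on average. ∎

### A.6 Proof of Theorem 4

Throughout, the $\xi_{at}$ are independent standard normal variables.

**Part (i).** Let $y_{1t}=0$. Partition the other units into $2m$ sets $H_a^\pm$, $a\in[m]$, each with at least two members. Every unit in $H_a^\pm$ has outcome $\pm\sigma_a\xi_{at}$. Under hypothesis $k\in[m]$, set $\sigma_k=e^{-\omega}$ and all other $\sigma_a=1$.

We first bound the oracle risk. Let each unit other than unit 1 spread its weight equally over the other members of its set. Modify this for $H=H_k^+$ and $H=H_k^-$. Unit 1 gives weight $1/(2|H|)$ to each member of $H$. Each member gives the same weight to unit 1 and spreads the rest equally within $H$. This matrix is balanced. Its only nonzero errors are $\sigma_k/(2|H|)$ for the members of these two sets, so $NR^*\le e^{-\omega}$.

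Now take any $W\in\mathcal B$, and let $q_a$ be the weight that unit 1 gives to $H_a^+\cup H_a^-$. Put $o_1=0$ and $o_i=x_i/\|x_i\|$ for $i>1$. Using both the row and column sums,

$$
NR(W)\ge-\sum_i\langle o_i,v_i(W)\rangle
=\sum_{i,j}W_{ij}\big(\|x_j\|-\langle o_i,x_j\rangle\big)
\ge\sum_aq_a\sigma_a .
$$

The last step keeps only the terms with $i=1$, since all terms are non-negative. Consequently $NR^*=e^{-\omega}$ and

$$
R(W)/R^*\ge1+(e^\omega-1)(1-q_k). \tag{A.2}
$$

The divergence of hypothesis $k$ from the law with all $\sigma_a=1$ is

$$
\tfrac{T_0}2(e^{-2\omega}-1+2\omega)\le T_0\min\{\omega^2,\omega\}=\tfrac14\log m .
$$

Draw $k$ uniformly, and guess it by sampling from the vector $q$ associated with $\hat W$. Since $m\ge16$, Fano's inequality gives

$$
\mathbb Eq_k\le\frac{\frac14\log m+\log2}{\log m}\le\frac12 .
$$

Together with (A.2), this proves the bound for at least one $k$.

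**Part (ii).** Now let $m=\lfloor(N-2)/4\rfloor\ge T_0+1$. Partition units $3,\dots,N$ into sets $H_a^\pm$ of size at least two, with outcomes $\pm\xi_{at}$. For $\theta\in[-1,1]^m$, set

$$
y_{1t}=\frac\gamma m\sum_a\theta_a\xi_{at},\qquad y_{2t}=0 .
$$

Let $w(\theta)$ be the probability vector that spreads mass $(1\pm\theta_a)/(2m)$ equally over $H_a^\pm$. Then $w(\theta)'y_t=m^{-1}\sum_a\theta_a\xi_{at}$. Units $3,\dots,N$ average the other members of their own set. Choose the first two rows as follows.

| Case | Row 1 | Row 2 |
|---|---|---|
| (a) | $(1-\gamma)e_2+\gamma w(\theta)$ | $(1-\gamma)e_1+\gamma w(-(1-\gamma)\theta)$ |
| (b) | $e_2+\gamma\{w(\theta)-w(0)\}$ | $e_1-\gamma\{w(\theta)-w(0)\}$ |

In case (a), all entries are non-negative and the column sums lie in $[1-\gamma,1+\gamma/m]$. In case (b), all column sums equal one and each row has negative mass at most $\gamma/2$. Both matrices predict every unit exactly.

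Draw $\theta$ uniformly from the cube. Almost surely, the vectors $(\xi_{at})_{a\le m}$, $t\le T_0+1$, are linearly independent. Given these vectors, $(y_{11},\dots,y_{1,T_0+1})$ has a Lebesgue density. The conditional law of $y_{1,T_0+1}$ given the predictor's information therefore has no atoms. Its expected absolute deviation from a conditional median is some $c_0>0$, and this bounds the prior-averaged error of every predictor of unit 1 from below.

Finally, add independent $\mathcal N(0,s^2)$ noise to every outcome, which makes $\Sigma$ nonsingular. Each error contrast of the two matrices has $L_1$-norm at most 3, so their risks are at most $3s$. Conditional on the added noise, any predictor is a function of the noiseless information. Its prior-averaged error for unit 1 is thus still at least $c_0$. For some $\theta$, the ratio in the theorem is at least $c_0/(3Ns)$. Let $s\to0$. ∎

### A.7 Proof of Theorem 5

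The gaps $G_i:=G_i(\tau)=-v_i(\hat W)'\bar y$ do not depend on $i_0$, and $\hat\tau-\tau=G_{i_0}$. Balance gives $\sum_iG_i=0$, which proves unbiasedness. At most $\alpha N$ indices $k$ satisfy $\#\{i:|G_i|\ge|G_k|\}\le\alpha N$, which proves coverage.

For part (ii), the Cauchy–Schwarz inequality and Assumption 3 give

$$
\mathbb E\big[|\hat\tau-\tau|\,\big|\,\hat W\big]=\frac1N\sum_i\mathbb E\big[|G_i|\,\big|\,\hat W\big]\le\frac{R(\hat W)}{\sqrt{n_1}} .
$$

Next, $G_{i_0}(b)=\hat\tau-b$, while $G_j(b)=G_j-\hat W_{ji_0}(\tau-b)$ for $j\ne i_0$. Column $i_0$ of $\hat W$ is non-negative and sums to one. Hence every $b\in\mathcal C$ satisfies

$$
(\alpha N-1)|\hat\tau-b|\le\sum_{j\ne i_0}|G_j(b)|\le\sum_{j\ne i_0}|G_j|+|\tau-b|\le\sum_j|G_j|+|\hat\tau-b| .
$$

Since $\alpha N\ge4$, it follows that

$$
\operatorname{diam}\mathcal C\le\frac{2\sum_j|G_j|}{\alpha N-2}\le\frac4{\alpha N}\sum_j|G_j| .
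$$

Taking conditional expectations completes the proof. ∎
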